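\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pt}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\tp}[1]{{}^{t}#1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Short proofs for cubic Klein-Gordon systems]
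{Short proofs of the classification and the asymptotics for cubic nonlinear Klein-Gordon systems in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give short proofs of the theorems of Masaki, Segata and Uriya on two-component cubic Klein-Gordon systems on the line.
We show that the matrix of a system has rank one exactly when the system is a single equation $(\square+1)w=cw^3$, $c\neq0$, in a two-dimensional commutative algebra.
The nine equivalence classes, and the reduction to them, are then obtained by taking a square root.
We also reprove the asymptotic formula with a logarithmic amplitude correction, under the same assumptions and with slightly better regularity of the profiles.
The proof rests on an energy with two terms and on the explicit flow of the limit ODE system.
\end{abstract}

\maketitle

\section{Introduction}

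We study the system
\begin{equation}\label{E:sys}
(\square+1)u=F(u),\qquad
F(u)=\begin{pmatrix}
\la_1u_1^3+\la_2u_1^2u_2+\la_3u_1u_2^2+\la_4u_2^3\\
\la_5u_1^3+\la_6u_1^2u_2+\la_7u_1u_2^2+\la_8u_2^3
\end{pmatrix}
\end{equation}
for $u=\tp{(u_1,u_2)}:\R\times\R\to\R^2$, where $\square=\pt_t^2-\pt_x^2$ and $\la_j\in\R$.
Free solutions decay like $t^{-1/2}$, so a cubic term has a long-range effect, and the form of this effect depends on the coefficients.

For the single real equation, Delort \cite{Del} proved that small solutions acquire a logarithmic correction in the phase. A short proof is due to Lindblad and Soffer \cite{LS}.
Segata \cite{S} treated the complex equation with nonlinearity $|w|^2w$.
For $F=\tp{(0,u_1^3)}$, Sunagawa \cite{Su} found a logarithmic correction in the amplitude.
Masaki, Segata and Uriya \cite{MSU} placed these examples in a classification under linear changes of the unknowns, and determined the asymptotics for two new model systems that appear in it.

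Our purpose is to give simpler, self-contained proofs of both the classification and the asymptotic theorem of \cite{MSU}.
Theorem numbers quoted from \cite{MSU} refer to the arXiv version of April 2021.

\subsection{Classification of systems}

Following \cite{MSU}, we attach to \eqref{E:sys} the matrix
\begin{equation}\label{E:defA}
A=\begin{pmatrix}
\la_2&\la_6-3\la_1&-3\la_5\\
\la_3&\la_7-\la_2&-\la_6\\
3\la_4&3\la_8-\la_3&-\la_7
\end{pmatrix}.
\end{equation}
The map $F\mapsto A$ is a linear bijection onto the space $Z$ of real $3\times3$ matrices with trace zero.
For $M\in GL_2(\R)$, the unknown $v=Mu$ solves \eqref{E:sys} with the nonlinearity $G(v)=MF(M^{-1}v)$.
If $A'$ is the matrix of $G$, we write $A\sim A'$.

\begin{theorem}[{\cite[Theorem 1.1]{MSU}}]\label{T:law}
For $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in GL_2(\R)$, one has
\[
A'=\frac1{\det M}DAD^{-1},\qquad
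D=\frac1{\det M}\begin{pmatrix}d^2&-2cd&c^2\\-bd&ad+bc&-ac\\b^2&-2ab&a^2\end{pmatrix}\in SL_3(\R).
\]
In particular, equivalent matrices have the same rank.
\end{theorem}

Let $Z_1\subset Z$ be the set of matrices of rank one.
Let $Z_2\subset Z$ be the set of matrices of the systems with $F(u)=q(u)u$, where $q$ is a nonzero quadratic form.
We write $E_{jk}$ for the $3\times3$ matrix units, and $\D=\R[k]/(k^2)$ for the algebra of dual numbers.

\begin{theorem}[Classification of $Z_1$, {\cite[Theorem 1.2]{MSU}}]\label{T:Z1}
The set $Z_1$ is invariant under $\sim$ and consists of exactly nine classes.
They are represented by the matrices in Table~\ref{tab}.
\end{theorem}

\begin{table}[ht]
\centering
\caption{The nine model systems of rank one. Here $(c_1,c_2)$ is one of $(1,1)$, $(-1,-1)$, $(1,-1)$, $(1,0)$, $(-1,0)$. The last two columns are explained in Theorem~\ref{T:alg}.}\label{tab}
\renewcommand{\arraystretch}{1.25}
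\begin{tabular}{|c|c||c|c|}
\hline
$(F_1,F_2)$&$A$&$\A$&$c$\\
\hline
$(c_1u_1^3,\ c_2u_2^3)$&$-3c_1E_{12}+3c_2E_{32}$&$\R\times\R$&$(c_1,c_2)$\\
$\pm(u_1^3,\ 3u_1^2u_2)$&$\mp3E_{23}$&$\D$&$\pm1$\\
$(0,\ u_1^3)$&$-3E_{13}$&$\D$&$k$\\
$(u_1^3-3u_1u_2^2,\ 3u_1^2u_2-u_2^3)$&$-3E_{21}-3E_{23}$&$\C$&$1$\\
\hline
\end{tabular}
\end{table}

\begin{theorem}[Classification of $Z_2$, {\cite[Theorem 1.3]{MSU}}]\label{T:Z2}
The set $Z_2$ is invariant under $\sim$ and consists of exactly five classes.
They are represented by the rank two matrices
\[
\begin{pmatrix}0&-2q_1&0\\q_2&0&-q_1\\0&2q_2&0\end{pmatrix},
\qquad (q_1,q_2)=\pm(1,1),\ \pm(1,0),\ (1,-1).
\]
\end{theorem}

\subsection{Reduction procedure}

We deduce Theorem~\ref{T:Z1} from the following description of $Z_1$.
By an \emph{algebra} we mean a two-dimensional commutative associative real algebra with a unit element.

\begin{theorem}[Reduction of systems in $Z_1$]\label{T:alg}\
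\begin{enumerate}
\item One has $\rank A=1$ if and only if, under a linear identification of $\R^2$ with an algebra $\A$, the system \eqref{E:sys} reads
\[
(\square+1)w=cw^3,\qquad c\in\A\setminus\{0\}.
\]
Explicitly, let $(\nu_1,\nu_2,\nu_3)$ be a nonzero row of $A$, put
\begin{equation}\label{E:K}
K=\begin{pmatrix}-\nu_2/2&\nu_1\\-\nu_3&\nu_2/2\end{pmatrix},
\end{equation}
and let $e\in\R^2\setminus\{0\}$ be any vector which is not an eigenvector of $K$.
Then one can take $\A=\R I+\R K$, $u=we$ and $F(e)=ce$.
This algebra is isomorphic to $\R\times\R$, $\D$ or $\C$ according as $\nu_2^2-4\nu_1\nu_3$ is positive, zero or negative.
\item The systems given by $(\A,c)$ and $(\A',c')$ are equivalent if and only if $m^2c'=\varphi(c)$ for some algebra isomorphism $\varphi:\A\to\A'$ and some invertible $m\in\A'$.
In that case $w\mapsto m\varphi(w)$ is an equivalence.
\end{enumerate}
\end{theorem}

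The three signs of $\nu_2^2-4\nu_1\nu_3$ define the subsets $Z_{1,+}$, $Z_{1,0}$, $Z_{1,-}$ of \cite{MSU}.
These subsets are therefore invariant, and contain five, three and one classes, respectively.

\begin{example}
Consider the system of \cite[Example 1.11]{MSU}, for which
\[
F_1=au_1^3+3au_1^2u_2+3u_1u_2^2+u_2^3,\qquad
F_2=a^2u_1^3+3au_1^2u_2+3au_1u_2^2+u_2^3.
\]
All rows of $A$ are multiples of $(1,0,-a)$, which gives $K^2=aI$.
With $e=\tp{(0,1)}$ we find, for every $a\in\R$, that $w=u_2I+u_1K$ solves $(\square+1)w=(I+K)w^3$.
\end{example}

\subsection{Results on the large time asymptotic behavior}

The two new model systems whose asymptotics are found in \cite{MSU} are the cases $\mu=3\la$ and $\mu=\la$ of
\begin{equation}\label{E:new}
(\square+1)u_1=\la u_1^3,\qquad(\square+1)u_2=\mu u_1^2u_2.
\end{equation}
We impose the initial condition
\begin{equation}\label{E:IC}
(u_1,\pt_tu_1,u_2,\pt_tu_2)|_{t=0}=(\eps u_{1,0},\eps u_{1,1},u_{2,0},u_{2,1}).
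\end{equation}

\begin{theorem}[cf.\ {\cite[Theorem 1.14]{MSU}}]\label{T:asy}
Let $\la\neq0$ and $\mu\in\{3\la,\la\}$.
Let $(u_{j,0},u_{j,1})\in H^{15}(\R)\times H^{14}(\R)$, $j=1,2$, be real-valued and supported in $[-B,B]$.
For every $\delta>0$ there is $\eps_0>0$ such that the following holds for $0<\eps\le\eps_0$.
The problem \eqref{E:new}--\eqref{E:IC} has a unique solution $u_j\in C([0,\infty);H^{15})\cap C^1([0,\infty);H^{14})$.
There are $\Phi_1,\Phi_2\in C^2(\R)\cap C^5((-1,1))$, supported in $[-1,1]$, such that
\begin{align*}
u_1(t,x)&=\frac2{t^{1/2}}\Re\Big[\Phi_1(\tfrac xt)e^{i\Theta}\Big]+O(t^{-\frac32+\delta}),\\
u_2(t,x)&=\frac2{t^{1/2}}\Re\Big[\Big\{\tilde\Psi(\tfrac xt)\log\sqrt{t^2-x^2}+\Phi_2(\tfrac xt)\Big\}e^{i\Theta}\Big]+O(t^{-\frac32+\delta})
\end{align*}
in $L^\infty_x(\R)$ as $t\to\infty$.
Here the leading terms are read as zero for $|x|\ge t$, the phase is $\Theta=\sqrt{t^2-x^2}+\Psi(x/t)\log t$, and
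\begin{align*}
\Psi(y)&=-\tfrac32\la\sqrt{1-y^2}\,|\Phi_1|^2,\\
\tilde\Psi(y)&=\begin{cases}
-\frac32i\la\sqrt{1-y^2}\,\big(|\Phi_1|^2\Phi_2+\Phi_1^2\ol{\Phi_2}\big),&\mu=3\la,\\[2pt]
\frac i2\la\sqrt{1-y^2}\,\big(|\Phi_1|^2\Phi_2-\Phi_1^2\ol{\Phi_2}\big),&\mu=\la.
\end{cases}
\end{align*}
Moreover, $|\Phi_1|^2,|\Phi_2|^2,\Psi,\tilde\Psi\in C^5(\R)$ and $|\Phi_1(y)|+|\Phi_2(y)|\lesssim(1-y^2)^4$.
\end{theorem}

The profiles have compact support, so the $W^{k,\infty}$ bounds stated in \cite{MSU} follow.
The statement there has $\Phi_j\in C^1(\R)$, $\Psi\in C^3(\R)$ and $\Phi_j=o(|1-y^2|^{3/2})$, and is thus contained in Theorem~\ref{T:asy}.

\subsection{A summary of the method}

In \cite{MSU}, the set $Z_1$ is classified by intersecting great circles with a curve on the sphere. This is followed by a separate computation for each of the three subsets, two of them in trigonometric parameters.
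Here all of this is replaced by one observation: $\rank A+1$ is the dimension of the space spanned by the identity and the Jacobian matrices of $F$.

Maps whose Jacobians lie in a commutative algebra are classical objects, going back to Scheffers and Lorch. See \cite{AFLY} for their use in solving ODE systems.
The complex form of the last system in Table~\ref{tab} is already used in \cite{MSU}, and Masaki \cite{M} writes Schr\"odinger analogues of the model systems as matrix-valued equations.
To our knowledge, the characterization of rank one in Theorem~\ref{T:alg} is new.
The short proof of Theorem~\ref{T:Z2} is that of \cite{MSU}.

For Theorem~\ref{T:asy} we keep the scheme of \cite{Del,LS,Su,MSU}, namely energy estimates on hyperbolas followed by an ODE argument.
The pointwise bound for the first component is the argument of Lindblad and Soffer \cite{LS}.
Their note concerns the single equation, and does not address the regularity of the profile or the remainder in the form above.
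We simplify three steps of \cite{MSU}.
\begin{itemize}
\item Decay near the light cone is obtained in \cite{MSU}, following \cite{DFX}, from a hierarchy of energies with different growth rates.
We use one energy with two terms. It closes because the weight is at most a power of the hyperbolic time on the support of the solution.
\item The two components, and the two values of $\mu$, are treated one after another in \cite{MSU}.
We treat them together, by averaging and variation of constants along the explicit flow of the limit ODE system.
\item The return to the variables $(t,x)$ requires a shift of the origin of time.
We differentiate with respect to the shift, which replaces the expansion of the phase and the separate estimate outside the cone.
\end{itemize}

Sections~\ref{S:law} and~\ref{S:class} contain the algebraic part.
Section~\ref{S:pre} sets up the coordinates and the function spaces, and Theorem~\ref{T:asy} is proved in Section~\ref{S:asy}.
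No result of \cite{MSU} is used.

\section{Proof of Theorem \ref{T:law}}\label{S:law}

For a $2\times2$ matrix $K$, define the row vector $r(K)=(K_{12},\,K_{22}-K_{11},\,-K_{21})$.
Differentiating \eqref{E:sys} and comparing with \eqref{E:defA}, we see that the Jacobian matrix $F'(u)$ satisfies
\begin{equation}\label{E:key}
r(F'(u))=(u_1^2,\ 2u_1u_2,\ u_2^2)\,A.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:law}]
Identify $s\in\R^3$ with the symmetric matrix $S=\left(\begin{smallmatrix}s_1&s_2\\s_2&s_3\end{smallmatrix}\right)$, and write $A[S]$ for the matrix identified with $As$.
Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
Since $SK-\tp KS=(r(K)s)J$, the identity \eqref{E:key} says that
\[
SF'(u)-\tp{F'(u)}S=(\tp u\,A[S]\,u)\,J.
\]
Multiply this by $\tp M^{-1}$ on the left and by $M^{-1}$ on the right.
Put $v=Mu$ and $R[S]=\tp M^{-1}SM^{-1}$.
As $G'(v)=MF'(u)M^{-1}$ and $\tp M^{-1}JM^{-1}=(\det M)^{-1}J$, we get
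\[
R[S]G'(v)-\tp{G'(v)}R[S]=(\det M)^{-1}\big(\tp v\,R[A[S]]\,v\big)J.
\]
The left side equals $(\tp v\,A'[R[S]]\,v)J$, so $A'R=(\det M)^{-1}RA$.
Writing out $R[S]$ shows that the matrix of $R$ is $(\det M)^{-1}D$.
If $m_1,m_2$ are the eigenvalues of $M$, those of $R$ are $m_1^{-2}$, $(m_1m_2)^{-1}$, $m_2^{-2}$.
Hence $\det D=1$.
\end{proof}

\section{Proofs of the classification theorems}\label{S:class}

\subsection{The case of $Z_1$}

\begin{proof}[Proof of Theorem \ref{T:alg}]
Let $\A_F=\Span\{I,\,F'(u)\mid u\in\R^2\}$.
The kernel of $r$ is $\R I$, and by \eqref{E:key} the image $r(\A_F)$ is the row space of $A$.
Therefore
\begin{equation}\label{E:rank}
\rank A=\dim\A_F-1.
\end{equation}

(1) Suppose $\rank A=1$.
The matrix \eqref{E:K} satisfies $r(K)=(\nu_1,\nu_2,\nu_3)$, so $\A_F=\R I+\R K$.
We have $K^2=\Delta I$ with $\Delta=(\nu_2^2-4\nu_1\nu_3)/4$, so $\A_F$ is an algebra.
According to the sign of $\Delta$, an isomorphism onto $\R\times\R$, $\D$ or $\C$ is given by sending $K$ to $(\sqrt\Delta,-\sqrt\Delta)$, $k$ or $i\sqrt{-\Delta}$.
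The vectors $e$ and $Ke$ are independent, so $w\mapsto we$ identifies $\A_F$ with $\R^2$.

The third derivative $F'''$ is a constant symmetric trilinear map.
For $p,q\in\R^2$, the matrix $F'''(p,q,\cdot)$ is a second derivative of the $\A_F$-valued function $F'$.
It therefore belongs to $\A_F$ and commutes with $\A_F$.
So $F'''$ is $\A_F$-linear in the last argument, and by symmetry in all three.
Thus
\[
F(we)=\tfrac16F'''(we,we,we)=w^3F(e)=cw^3e,
\]
and $c\neq0$ because $F\neq0$.

Conversely, let $F(w)=cw^3$ on an algebra $\A$, with $c\neq0$.
Then $F'(w)$ is the multiplication by $3cw^2$.
Hence $\A_F\subset\A$, where $\A$ acts on itself by multiplication.
Since $A\neq0$, \eqref{E:rank} gives $\rank A=1$ and $\A_F=\A$.

(2) Let $F(w)=cw^3$ on $\A$ and $G(w)=c'w^3$ on $\A'$.
Suppose that $G\circ M=M\circ F$ for a linear bijection $M$.
Then $G'(Mw)=MF'(w)M^{-1}$, so conjugation by $M$ is an algebra isomorphism $\varphi$ from $\A_F=\A$ onto $\A_G=\A'$.
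With $m=M(1)$ we have $M(w)=M(w\cdot1)=\varphi(w)m$, and $m$ is invertible because $M$ is onto.
For any map of this form, $G\circ M=M\circ F$ reads $c'm^3\varphi(w)^3=m\varphi(c)\varphi(w)^3$.
This is equivalent to $m^2c'=\varphi(c)$, which proves both directions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Z1}]
Invariance follows from Theorem~\ref{T:law}.
The three algebras are pairwise non-isomorphic, since only $\C$ is a field and only $\D$ has a nonzero nilpotent element.
By Theorem~\ref{T:alg}, it remains to list the nonzero $c$ in each algebra, up to automorphisms and multiplication by squares of invertible elements.

In $\R\times\R$, these squares are the pairs of positive numbers, and the only nontrivial automorphism exchanges the two factors.
The class of $(c_1,c_2)$ is thus the unordered pair $\{\sign c_1,\sign c_2\}\neq\{0,0\}$.
This gives five classes.

In $\D$, these squares are the elements $p+qk$ with $p>0$, and the automorphisms are given by $k\mapsto qk$ with $q\neq0$.
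So $\sign c_0$ is an invariant of $c=c_0+c_1k$.
If $c_0\neq0$, then $(\sign c_0)c$ is such a square and $c$ is equivalent to $\sign c_0$.
If $c_0=0$, then $c$ is equivalent to $k$.
This gives three classes.

In $\C$, every nonzero element is a square, which gives one class.

Expanding $cw^3$ for $w=(u_1,u_2)$, $u_1+u_2k$ and $u_1+iu_2$ yields Table~\ref{tab}.
\end{proof}

\subsection{The case of $Z_2$}

\begin{proof}[Proof of Theorem \ref{T:Z2}]
If $F(u)=q(u)u$, then $G(v)=q(M^{-1}v)v$.
So $Z_2$ is invariant, and its classes are the congruence classes of nonzero binary quadratic forms.
By Sylvester's law of inertia, these are represented without repetition by $q_1u_1^2+q_2u_2^2$ with the five listed pairs, and one reaches them by completing the square.
The matrices are read off from \eqref{E:defA}.
\end{proof}

\section{Preliminaries for the study of large time behavior}\label{S:pre}

We use the standard local theory of semilinear Klein-Gordon equations with smooth nonlinearities vanishing at $0$ (see, e.g., \cite[Chapter 6]{Hor}).
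Data in $H^{15}\times H^{14}$ give a unique local solution, which has propagation speed at most one and continues as long as it is bounded.
We also use Moser's inequalities, for integers $n\ge0$,
\[
\norm{fg}_{H^n}\lesssim\norm f_{L^\infty}\norm g_{H^n}+\norm g_{L^\infty}\norm f_{H^n},\qquad
\norm{\chi(f)}_{H^n}\le C(\norm f_{L^\infty})\norm f_{H^n},
\]
where $\chi$ is smooth and $\chi(0)=0$.
Implicit constants may depend on $\la$, $B$, $\delta$ and the functions $u_{j,k}$, but not on $\eps\in(0,1]$.

\subsection{A truncated problem}\label{SS:trunc}

Choose a real $\chi\in C_c^\infty(\R)$ with $\chi(v)=\la v^3$ for $|v|\le1$, and replace $\la u_1^3$ by $\chi(u_1)$ in \eqref{E:new}.
Since $|\chi(v)|\lesssim|v|$, the energy inequality gives $\norm{u_1(t)}_{L^\infty}\lesssim\norm{u_1(t)}_{H^1}\lesssim\eps e^{Ct}$.
Hence $u_1$ is global.
By Moser's inequality, $(u_1,\pt_tu_1)$ is $O(\eps)$ in $H^{15}\times H^{14}$ on each bounded time interval.
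The equation for $u_2$ is linear, so $u_2$ is global as well.

The equations give $\pt_t^ku_j\in C([0,\infty);H^{15-k})$ for $k\le14$.
Thus $u_j\in C^{14}([0,\infty)\times\R)$, and the derivatives of $u_1$ of order at most $14$ are $O(\eps)$ on each bounded time interval.
We shall prove that $|u_1|\le1$ for small $\eps$, so that the truncation has no effect.

\subsection{Hyperbolic coordinates}

Let $\tau_0=B+1$ and put
\[
T=t+\tau_0=\tau\cosh z,\qquad x=\tau\sinh z,\qquad u_j=\tau^{-1/2}U_j(\tau,z),\qquad\omega=\cosh z.
\]
On the support of $u$ we have $\tau e^{-|z|}=T-|x|\ge1$.
Consequently,
\begin{equation}\label{E:supp}
\omega\le\tau\quad\text{and}\quad T\le\tau^2\qquad\text{on the support of }u.
\end{equation}
We work in the region $\tau\ge\tau_0$, which lies in $\{t\ge0\}$.
The part of the support with $\tau\le\tau_0$ lies in the bounded time interval $T\le\tau_0^2$.

Since $\square=\pt_\tau^2+\tau^{-1}\pt_\tau-\tau^{-2}\pt_z^2$, the system \eqref{E:new} becomes
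\begin{equation}\label{E:U}
\mathcal LU_1=\frac\la\tau U_1^3,\qquad\mathcal LU_2=\frac\mu\tau U_1^2U_2,
\end{equation}
where $\mathcal L=\pt_\tau^2+1-\tau^{-2}P$ and $P=\pt_z^2-\frac14$.

\subsection{Function spaces}

Let $\rho=\omega^{11/12}$.
For compactly supported $f\in C^{12}(\R)$, set
\[
\norm f_X=\norm{\pt_z^{12}f}_{L^2}+\norm{\rho^{12}f}_{L^2}.
\]
This norm controls $\norm f_{H^{12}}$, so Moser's inequality gives
\begin{equation}\label{E:tame}
\norm{fg}_X\lesssim\norm f_{L^\infty}\norm g_X+\norm g_{L^\infty}\norm f_X.
\end{equation}

For $m\in\R$, let $Y_m$ be the Banach space of all $f\in C^5(\R;\C)$ such that
\[
\norm f_m=\max_{0\le k\le5}\norm{\omega^{m-k}\pt_z^kf}_{L^\infty}<\infty.
\]
The Leibniz rule and the chain rule give
\begin{equation}\label{E:Y}
\norm{fg}_{m+n}\lesssim\norm f_m\norm g_n,\qquad
\norm{e^{i\theta}}_0\lesssim(1+\norm\theta_0)^5\quad\text{for real }\theta\in Y_0.
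\end{equation}
They also give $\omega^m\in Y_{-m}$, $\log\omega\in Y_{-1}$ and $e^{i\tau_0\omega}\in Y_0$.
We write $Y=Y_{17/2}$.
This space is contained in $Y_0$, so it is closed under products.

\begin{lemma}\label{L:interp}
For compactly supported $f\in C^{12}(\R)$,
\[
\norm{\rho^{11}\pt_zf}_{L^2}+\norm f_Y+\norm{Pf}_Y\lesssim\norm f_X.
\]
\end{lemma}

\begin{proof}
Let $n_k=\norm{\rho^{12-k}\pt_z^kf}_{L^2}$.
As $|\rho'|\le\rho$ and $\rho\ge1$, an integration by parts gives
\[
n_k^2\le n_{k-1}(n_{k+1}+Cn_k),\qquad1\le k\le11.
\]
Hence $n_k\le\eta n_{k+1}+C_\eta n_{k-1}$ for every $\eta>0$.
By induction on $k$, we get $n_k\le\eta n_{k+1}+C'_\eta n_0$ for every $\eta>0$.
Therefore $n_k\lesssim n_0+n_{12}=\norm f_X$ for all $k\le12$.

Next, for $k\le11$,
\[
\rho^{23-2k}|\pt_z^kf|^2\le\int\big|\pt_z(\rho^{23-2k}|\pt_z^kf|^2)\big|\,dz\lesssim n_k^2+n_kn_{k+1}\lesssim\norm f_X^2.
\]
So $|\pt_z^kf|+|\pt_z^{k+2}f|\lesssim\rho^{k-19/2}\norm f_X$ for $k\le5$.
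Finally, $\rho^{k-19/2}\le\omega^{k-17/2}$, because $\frac{11}{12}\cdot\frac{19}2>\frac{17}2$.
\end{proof}

\subsection{The energy inequality}

For a real function $V(\tau,z)$ and a smooth positive weight $p(z)$, put
\[
E_p[V]=\Big(\int p^2\big(V_\tau^2+V^2+\tau^{-2}V_z^2\big)\,dz\Big)^{1/2},\qquad
\E[V]=E_1[\pt_z^{12}V]+E_{\rho^{12}}[V].
\]
Note that $\norm V_X+\norm{V_\tau}_X\lesssim\E[V]$.

\begin{lemma}\label{L:energy}
Let $V\in C^{14}([\tau_0,\infty)\times\R)$ vanish for $\omega>\tau$.
Then, for almost every $\tau$,
\[
\frac d{d\tau}E_1[V]\lesssim\tau^{-2}E_1[V]+\norm{\mathcal LV}_{L^2},\qquad
\frac d{d\tau}\E[V]\lesssim\tau^{-\frac{13}{12}}\E[V]+\norm{\mathcal LV}_X.
\]
\end{lemma}

\begin{proof}
For a $C^2$ function $W$ with the same support property, an integration by parts gives
\[
\frac12\frac d{d\tau}E_p[W]^2=\int p^2W_\tau\Big(\mathcal LW-\frac W{4\tau^2}\Big)dz-\frac2{\tau^2}\int pp'W_\tau W_z\,dz-\frac1{\tau^3}\int p^2W_z^2\,dz.
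\]
Hence
\[
\frac d{d\tau}E_p[W]\le\norm{p\mathcal LW}_{L^2}+\tau^{-2}\big(E_p[W]+2\norm{p'W_z}_{L^2}\big).
\]
The choice $(p,W)=(1,V)$ gives the first claim.
For the second, add the inequalities for $(1,\pt_z^{12}V)$ and $(\rho^{12},V)$, noting that $\pt_z$ commutes with $\mathcal L$.
On the support of $V$ we have $|(\rho^{12})'|\le11\rho^{12}\le11\tau^{11/12}\rho^{11}$.
So the only term involving $p'$ is bounded by
\[
22\tau^{-\frac{13}{12}}\norm{\rho^{11}V_z}_{L^2}\lesssim\tau^{-\frac{13}{12}}\E[V],
\]
by Lemma~\ref{L:interp}.
\end{proof}

\section{Proof of Theorem \ref{T:asy}}\label{S:asy}

From now on, $c$ denotes absolute constants which may change from line to line.
It suffices to prove the theorem for all sufficiently small $\delta$, with $c\delta$ in place of $\delta$ in the remainder.

\subsection{Global existence and global bounds}

\begin{proposition}\label{P:global}
If $\eps$ is small enough, the solution of Subsection~\ref{SS:trunc} solves \eqref{E:new}, and
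\[
\E[U_1]\lesssim\eps\tau^\delta,\qquad\E[U_2]\lesssim\tau^{3\delta}\qquad(\tau\ge\tau_0).
\]
\end{proposition}

\begin{proof}
By \eqref{E:supp} and Subsection~\ref{SS:trunc}, we have $\E[U_1](\tau_0)\lesssim\eps$ and $\E[U_2](\tau_0)\lesssim1$.
Consider an interval $[\tau_0,\tau_*]$ on which $\norm{U_1}_{L^\infty}\le\eps^{1/2}$.
There $|u_1|\le1$, so \eqref{E:U} holds.
Lemma~\ref{L:energy} and \eqref{E:tame} give
\[
\frac d{d\tau}\E[U_1]\lesssim\big(\tau^{-\frac{13}{12}}+\eps\tau^{-1}\big)\E[U_1],
\]
and so $\E[U_1]\lesssim\eps\tau^\delta$ for small $\eps$.

As in \cite{LS}, consider $h=(\pt_\tau U_1)^2+U_1^2-\la U_1^4/(2\tau)$.
For small $\eps$ we have $h\ge U_1^2/2$.
By \eqref{E:U} and Lemma~\ref{L:interp},
\[
\pt_\tau h=\tau^{-2}\Big(2\,\pt_\tau U_1\,PU_1+\frac\la2U_1^4\Big)=O(\eps^2\tau^{-2+2\delta}).
\]
Thus $h\lesssim\eps^2$ and $\norm{U_1}_{L^\infty}\lesssim\eps$, with constants independent of $\tau_*$.
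For small $\eps$ this improves the assumed bound.
By continuity, both estimates on $U_1$ hold for all $\tau\ge\tau_0$.
Since $u_1=O(\eps)$ also for $T\le\tau_0^2$, we have $|u_1|\le1$ everywhere.

We turn to $U_2$.
As $\norm{\mathcal LU_2}_{L^2}\lesssim\eps^2\tau^{-1}E_1[U_2]$, Lemma~\ref{L:energy} gives $E_1[U_2]\lesssim\tau^\delta$.
Hence
\[
\norm{U_2}_{L^\infty}^2\le2\norm{U_2}_{L^2}\norm{\pt_zU_2}_{L^2}\lesssim\tau^\delta\E[U_2].
\]
By \eqref{E:tame}, it follows that
\[
\norm{U_1^2U_2}_X\lesssim\eps^2\E[U_2]+\eps^2\tau^\delta\norm{U_2}_{L^\infty}\lesssim\eps^2\big(\E[U_2]+\tau^{3\delta}\big).
\]
Lemma~\ref{L:energy} and Gronwall's inequality now give $\E[U_2]\lesssim\tau^{3\delta}$ for small $\eps$.
\end{proof}

This proves global existence, and uniqueness is part of the local theory.

\subsection{Asymptotic behavior of the amplitude}

Let $U=(U_1,U_2)$ and $\alpha=\frac12e^{-i\tau}(U-i\pt_\tau U)$, so that $U=2\Re(\alpha e^{i\tau})$.
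By Proposition~\ref{P:global} and Lemma~\ref{L:interp}, we have $\norm\alpha_Y+\norm{PU}_Y\lesssim\tau^{3\delta}$.
Since $\pt_\tau\alpha=-\frac i2e^{-i\tau}(\pt_\tau^2U+U)$, the system \eqref{E:U} gives
\begin{equation}\label{E:alpha}
\pt_\tau\alpha=\frac1\tau\sum_{k\in\{-4,-2,0,2\}}e^{ik\tau}Q_k(\alpha)+O(\tau^{-2+3\delta})\quad\text{in }Y,
\end{equation}
where the $Q_k$ are homogeneous cubic polynomials in $(\alpha,\ol\alpha)$.
The resonant one is
\[
Q_0(a)=-\tfrac i2\big(3\la|a_1|^2a_1,\ \mu(2|a_1|^2a_2+a_1^2\ol{a_2})\big)=i\psi(a)a+\N(a),
\]
where
\[
\psi(a)=-\tfrac32\la|a_1|^2,\qquad
\N(a)=\big(0,\ -\tfrac i2\big((2\mu-3\la)|a_1|^2a_2+\mu a_1^2\ol{a_2}\big)\big).
\]

For fixed $a_1$, the second component of $\N$ is a real-linear map of $a_2$.
The square of this map is the multiplication by
\[
\tfrac14\big(\mu^2-(2\mu-3\la)^2\big)|a_1|^4=\tfrac34(\mu-\la)(3\la-\mu)|a_1|^4=0.
\]
This is the only place where the value of $\mu$ matters; for other values in the Schr\"odinger setting, see \cite{KMSU}.
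It follows that $\N(a+s\N(a))=\N(a)$ for $s\in\R$.
Also, $\N(e^{i\theta}a)=e^{i\theta}\N(a)$ for real $\theta$.
Therefore the flow of the limit ODE system $\dot a=Q_0(a)$ on $\C^2$ is
\begin{equation}\label{E:flow}
S_s(a)=e^{is\psi(a)}\big(a+s\N(a)\big),\qquad s\in\R.
\end{equation}

We let $S_s$ act on functions of $z$ pointwise.
The real differential $dS_s(a)\xi$ is $e^{is\psi(a)}$ times a polynomial in $(s,a,\ol a,\xi,\ol\xi)$ which is linear in $(\xi,\ol\xi)$.
So \eqref{E:Y} gives
\begin{equation}\label{E:dS}
\norm{dS_s(a)\xi}_Y\lesssim(1+|s|+\norm a_Y)^c\norm\xi_Y.
\end{equation}

\begin{lemma}\label{L:limit}
There is $a\in Y\times Y$ such that $\norm{\alpha(\tau)-S_{\log\tau}(a)}_Y\lesssim\tau^{-1+c\delta}$ for $\tau\ge\tau_0$.
\end{lemma}

\begin{proof}
All estimates below are in $Y$.
By \eqref{E:alpha}, $\pt_\tau\alpha=O(\tau^{-1+9\delta})$.
Hence the function
\[
\beta=\alpha-\frac1\tau\sum_{k\neq0}\frac{e^{ik\tau}}{ik}Q_k(\alpha)=\alpha+O(\tau^{-1+9\delta})
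\]
satisfies $\pt_\tau\beta=\tau^{-1}Q_0(\beta)+\mathcal R$ with $\mathcal R=O(\tau^{-2+15\delta})$.

Put $\gamma=S_{-\log\tau}(\beta)$.
Like any flow, $S_s$ satisfies $\pt_sS_s(\beta)=dS_s(\beta)Q_0(\beta)$.
Therefore, by \eqref{E:dS},
\[
\pt_\tau\gamma=dS_{-\log\tau}(\beta)\mathcal R=O(\tau^{-2+c\delta}).
\]
Thus $\gamma$ has a limit $a$ in $Y\times Y$, and $\gamma=a+O(\tau^{-1+c\delta})$.
Using \eqref{E:dS} again, we obtain $\beta=S_{\log\tau}(\gamma)=S_{\log\tau}(a)+O(\tau^{-1+c\delta})$.
\end{proof}

\subsection{Asymptotic behavior of $u_1$ and $u_2$}

\begin{proof}[Proof of Theorem \ref{T:asy}]
With $a$ from Lemma~\ref{L:limit}, let $\Psi=\psi(a)\in Y_{17}$ and
\[
f(z,\ell)=\omega^{1/2}S_{\ell-\log\omega}(a)=\omega^{1/2}e^{i\Psi(\ell-\log\omega)}\big(a+(\ell-\log\omega)\N(a)\big).
\]
Since $\Psi\log\omega\in Y_0$ and $\N(a)\log\omega\in Y$, the inequalities \eqref{E:Y} give
\begin{equation}\label{E:f}
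\norm{f(\cdot,\ell)}_8+\norm{\pt_\ell f(\cdot,\ell)}_8\lesssim\ell^c\qquad(\ell\ge1).
\end{equation}

Fix $x\in\R$ and a large $t$.
For $s\in[0,\tau_0]$ with $t+s>|x|$, define $(\tau_s,z_s)$ by $(t+s,x)=\tau_s(\cosh z_s,\sinh z_s)$, and put
\[
H(s)=(t+s)^{-1/2}f\big(z_s,\log(t+s)\big)\exp\big(i\tau_s+i(B+1-s)\cosh z_s\big).
\]
In this formula and in Step 2, $\tau_s$ always denotes $\sqrt{(t+s)^2-x^2}$.
For $t+s\le|x|$, put $H(s)=0$.
By \eqref{E:f}, $H$ is continuous on $[0,B+1]$.

\emph{Step 1.} We claim that, uniformly in $x$,
\begin{equation}\label{E:step1}
u(t,x)=2\Re H(B+1)+O(t^{-\frac32+c\delta}).
\end{equation}
If $T>|x|$, then $H(B+1)=\tau^{-1/2}S_{\log\tau}(a)e^{i\tau}$.
If moreover $\tau\ge B+1$, Lemma~\ref{L:limit} bounds the error in \eqref{E:step1} by
\[
C\tau^{-\frac32+c\delta}\omega^{-\frac{17}2}\le CT^{-\frac32+c\delta},
\]
because $T=\tau\omega$.
At all other points, $u(t,x)=0$ by \eqref{E:supp}, since $t$ is large.
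At those points either $H(B+1)=0$, or $\omega>T/(B+1)$ and then $|H(B+1)|\lesssim T^{-8}(\log T)^c$ by \eqref{E:f}.
This proves \eqref{E:step1}.

\emph{Step 2.} We replace $H(B+1)$ by $H(0)$.
For $t+s>|x|$,
\[
\pt_s\tau_s=\cosh z_s,\qquad\pt_sz_s=-\frac{\sinh z_s\cosh z_s}{t+s}.
\]
The two terms $\pm\cosh z_s$ in the derivative of the phase cancel, and what remains is $O(t^{-1}\cosh^3z_s)$.
Hence, by \eqref{E:f},
\[
|H'(s)|\lesssim t^{-\frac32}\big(\omega^3|f|+\omega^2|\pt_zf|+|\pt_\ell f|\big)\big|_{(z_s,\log(t+s))}\lesssim t^{-\frac32}(\log t)^c.
\]
Integrating in $s$ and using \eqref{E:step1}, we get $u=2\Re H(0)+O(t^{-\frac32+c\delta})$ uniformly in $x$.

\emph{Step 3.} Define
\[
\Phi=(\Phi_1,\Phi_2)=\omega^{1/2}e^{i(B+1)\omega-i\Psi\log\omega}a,\qquad(0,\tilde\Psi)=\omega^{-1}\N(\Phi).
\]
Regard $\Phi$, $\Psi$ and $\tilde\Psi$ as functions of $y=\tanh z$, extended by zero to $|y|\ge1$.
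Then $\omega^{-1}=\sqrt{1-y^2}$ and $\Psi=\omega^{-1}\psi(\Phi)$, so $\Psi$ and $\tilde\Psi$ are given by the formulas in the theorem.
At $s=0$ we have $y=x/t$ and $\log t-\log\omega=\log\sqrt{t^2-x^2}$.
Therefore
\[
H(0)=t^{-1/2}\Big(\Phi(\tfrac xt)+\big(0,\tilde\Psi(\tfrac xt)\big)\log\sqrt{t^2-x^2}\Big)e^{i\Theta},
\]
which is the asserted leading term.

It remains to check the regularity.
By \eqref{E:Y},
\[
\Phi_j\in Y_8,\qquad|\Phi_j|^2\in Y_{16},\qquad\Psi\in Y_{17},\qquad\tilde\Psi\in Y_{25}.
\]
Since $\pt_y=\omega^2\pt_z$, every $g\in Y_m$ is of class $C^5$ in $y\in(-1,1)$, and
\[
|\pt_y^kg|\lesssim\omega^{3k-m}=(1-y^2)^{(m-3k)/2}\qquad(0\le k\le5).
\]
Its extension by zero thus belongs to $C^k(\R)$ whenever $k\le5$ and $3k<m$.
This gives $\Phi_j\in C^2(\R)$, $|\Phi_j|\lesssim(1-y^2)^4$, and $|\Phi_j|^2,\Psi,\tilde\Psi\in C^5(\R)$.
\end{proof}

\end{document}
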